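\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmq}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ocal}{\mathcal O}
\title{Sharp H\"older exponents for smoothness and equimultiplicity in every dimension}
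\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bernard and Rangachev proved that a bi-$\alpha$-H\"older homeomorphism between curve germs of multiplicity at most $n$ preserves the multiplicity when $\alpha^2>n/(n+1)$, and deduced a criterion for Whitney equisingularity. We extend these results to higher dimensions. Under the same bound, a germ of any dimension that is bi-$\alpha$-H\"older homeomorphic to a smooth germ is smooth. Under the same bound again, a H\"older equisingular family of any dimension is equimultiple, provided the tangent cones of the components of its special fiber have isolated singularities. In both statements the bound is optimal for every $n\geq2$ and every dimension. For arbitrary surface germs the multiplicity is preserved when $\alpha^4>n/(n+1)$. We show that H\"older equisaturation above an explicit exponent implies the Whitney conditions in every dimension, whereas from dimension three on H\"older equisingularity does not, even in multiplicity two. We also find the exact exponent at which a branch becomes equivalent to a disc.
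\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(X,0)$ be a reduced complex analytic germ of pure dimension $d$, with its outer metric. A homeomorphism of germs is bi-$\alpha$-H\"older if it and its inverse are H\"older with exponent $\alpha\in(0,1]$. For $\alpha=1$ such maps preserve smoothness \cite{BFLS,Sa16}, while for small $\alpha$ they can flatten a cusp. The problem is to locate the exponent at which rigidity begins. Bernard and Rangachev \cite[Theorem~B\,(iii)]{BR} proved that the multiplicity of curves is preserved when $\alpha^2>M/(M+1)$, where $M$ is the larger of the two multiplicities. Their Theorem~C gives the consequences for families of curves. They leave open whether the square is necessary, and they defer higher dimensions to later work. This paper addresses both points.

Denote by $m(X)$ the multiplicity of $X$ and by $n(X)\leq m(X)$ the largest multiplicity of an irreducible component. We call $X$ \emph{tangentially smooth} if the tangent cone of each irreducible component, with its reduced structure, is smooth outside the vertex. Every curve is tangentially smooth. So are cones over smooth varieties, and hypersurfaces $z^m=g(x)$ with $g$ of order greater than $m$.

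\textbf{H\"older homeomorphisms.} Our first result carries the bound for curves to higher dimensions.

\begin{theoremA}
Let $F:(X,0)\to(X',0)$ be a bi-$\alpha$-H\"older homeomorphism of reduced germs of pure dimension $d$. Set $n=\max\{n(X),n(X')\}$.
\begin{enumerate}
\item Suppose $\alpha^2>n/(n+1)$. If $X'$ is smooth, then $X$ is smooth. More generally, $m(X)=m(X')$ if every irreducible component of $X'$ has a linear tangent cone.
\item Suppose $d=2$. If $\alpha^4>n/(n+1)$, then $m(X)=m(X')$. The bound $\alpha^2>n/(n+1)$ suffices if $X'$ is tangentially smooth, or if $|F(x)|$ is comparable to a power of $|x|$.
\end{enumerate}
\end{theoremA}

For $d=1$ part (i) contains the theorem of \cite{BR}. Part (ii) has no analogue for $d\geq3$, even when $\alpha=1$, by the examples of Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV}. For recent positive results on ambient bi-Lipschitz maps see \cite{Sa26}.

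Theorem~A follows from Theorems~\ref{Th_Regular} and~\ref{Th_General}, which compare the tangent cones in every dimension. The closest earlier results are the following. Plane curves were studied by Fernandes, Sampaio and Silva \cite{FSS}. Sampaio \cite{SaLog} proved smoothness when there is a homeomorphism for every $\alpha<1$. Huynh, Nguyen, Nguyen and Vu \cite{HNNV} obtained smoothness, and the invariance of the homotopy groups of the link of the tangent cone, above an unspecified exponent depending on the germs. Like them, we use the horn neighborhoods of Koike and Paunescu \cite{KP}. For $\alpha=1$, part (ii) is due to Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{FFS}, building on \cite{FS}, and we borrow their way of reading a degree from the torsion of the link.

\textbf{Equisingularity.} A \emph{family} is a reduced equidimensional germ $X\subset\C^N\times Y$ over a smooth base $(Y,0)$ which contains $0\times Y$ and whose fibers $X_y$ are generically reduced of pure dimension $d$. We give the fibers their reduced structure. The family is \emph{centered} if it is flat and its relative singular locus is $0\times Y$. It is \emph{$\alpha$-H\"older equisingular} if there is a bi-$\alpha$-H\"older homeomorphism $X\to X_0\times Y$ over $Y$ preserving $0\times Y$. For centered families the last condition is automatic in our range of exponents (Remark~\ref{Rmq_Section}). The algebraic notion of \emph{$\alpha$-H\"older equisaturation} from \cite{BR} is recalled in Subsection~\ref{Sub_Sat}.

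\begin{theoremB}
Let $X\to Y$ be a family of germs of dimension $d\geq1$ and set $n=n(X_0)$.
\begin{enumerate}
\item If $X_0$ is tangentially smooth and the family is $\alpha$-H\"older equisingular with $\alpha^2>n/(n+1)$, then $m(X_y,0)$ is constant.
\item If $d=2$ and $\alpha^4>n/(n+1)$, the same conclusion holds for any $X_0$.
\item If the family is centered and $\alpha$-H\"older equisaturated with $\alpha>(n-1)/(n+1)$, then it is Whitney equisingular.
\end{enumerate}
\end{theoremB}

For centered families of curves, equimultiplicity and topological triviality give the Whitney conditions. Thus (i) and (iii) extend the two criteria for Whitney equisingularity in \cite[Theorem~C]{BR}. Equimultiplicity was known under bi-Lipschitz maps with constants close to $1$ \cite{Comte}, and for $\mu$-constant families of hypersurfaces \cite{FP}.

Part (i) cannot be proved by comparing two fibers, since the examples of \cite{BFSV} are tangentially smooth. Instead we rescale the fibers at a scale where the multiplicity drops. The limit is an affine variety in which the link at infinity is null-homotopic. We show by a parity argument that such a variety is a cone (Theorem~\ref{Th_Cone}), and this contradicts the choice of the scale.

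\textbf{Optimality.} The last result shows that the exponent and the conclusion above are the right ones.

\begin{theoremC}
\begin{enumerate}
\item A singular branch with multiplicity $n$ and last characteristic exponent $\beta_g$ is bi-$\alpha$-H\"older homeomorphic to a disc if and only if $\alpha^2\leq n/\beta_g$.
\item For all $d\geq1$ and $n\geq2$, Theorems~A\,(i) and~B\,(i) fail at $\alpha^2=n/(n+1)$. For $d=1$ the family can be taken centered, with reduced fibers.
\item For all $d\geq3$ and $\alpha<1$ there is a centered family of $d$-dimensional hypersurfaces of multiplicity two, with linear tangent cones, which is $\alpha$-H\"older equisingular but not Whitney equisingular.
\end{enumerate}
\end{theoremC}

In \cite[Section~4]{BR} the threshold in (i) was located in $[1/\beta_g,\sqrt{n/\beta_g}]$. We show that the upper end is attained.

Three questions are not settled here. We do not know whether $\alpha^4$ can be replaced by $\alpha^2$ for all surfaces. We do not know whether tangential smoothness can be dropped from Theorem~B\,(i); Remark~\ref{Rmq_Perazzo} shows where the proof needs it. Finally, we do not know whether Theorem~B\,(ii) can be strengthened to Whitney equisingularity for centered families.

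\textbf{Organization.} Section~\ref{Sec_Cones} collects facts on tangent cones. Section~\ref{Sec_Homeo} proves Theorem~A. Section~\ref{Sec_Affine} establishes the criterion for an affine variety to be a cone. Section~\ref{Sec_Families} proves Theorem~B, and Section~\ref{Sec_Examples} proves Theorem~C.

\section{Tangent cones and their horns}\label{Sec_Cones}

In this section we bound the distance from a germ to its tangent cone in terms of the multiplicity. We then record the topological properties of cones that we need.

Germs lie in $(\C^N,0)$ with $N>d$. We write $u\lesssim v$ for $u=O(v)$, and $u\asymp v$ if also $v\lesssim u$. The closed ball and the sphere of radius $r$ about $0$ are $\Bb_r$ and $\Sb_r$. The link of a cone $C$ is $L(C)=C\cap\Sb_1$. A homeomorphism of germs maps each irreducible component onto an irreducible component \cite[Lemma~A.8]{GL}, and it preserves the fundamental class of that component up to sign.

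\subsection{The canonical equation}

Let $X$ have multiplicity $m$ and tangent cone $C$. Choose coordinates $z=(x,w)\in\C^d\times\C^{N-d}$ with $C\cap\{x=0\}=\{0\}$. Then $X$ is a branched cover of the $x$-space with sheets $w_1(x),\dots,w_m(x)=O(|x|)$. Its \emph{canonical equation} is the product in the symmetric algebra
\[
P(z)=\prod_{j=1}^m\bigl(w-w_j(x)\bigr)\in\operatorname{Sym}^m\C^{N-d}.
\]
This map is holomorphic and has order $m$ at $0$. Because the symmetric algebra has no zero divisors, $|P(z)|\asymp\prod_j|w-w_j(x)|$. The same product makes sense for an effective cycle. The initial form $P^\circ$ of $P$ is the canonical equation of the \emph{tangent cycle} $\lim_{r\to0}X/r=\sum k_i[C_i]$. Here the $C_i$ are the irreducible components of $C$, $k_i\geq1$, and $m=\sum k_i\deg C_i$. We refer to \cite{Chirka} for these facts.

\begin{lemma}\label{Lem_Distance}
Near $0$ we have $\dist(z,C)\lesssim|z|^{1+1/m}$ for $z\in X$, and $\dist(z,X)\lesssim|z|^{1+1/m}$ for $z\in C$.
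\end{lemma}

\begin{proof}
We have $\dist(z,X)^m\lesssim|P(z)|$ and $\dist(z,C)^m\lesssim|P^\circ(z)|$. Moreover $P-P^\circ=O(|z|^{m+1})$.
\end{proof}

\subsection{Horns and transverse discs}

Set $\theta_C(z)=\dist(z,C)/|z|$. For $s>1$, an \emph{$s$-horn} of $C$ is the germ of a set $\{z\neq0\mid\dist(z,C)\leq K|z|^s\}$ with $K>0$.

\begin{lemma}\label{Lem_Retraction}
For small $\epsilon>0$ there is a strong deformation retraction $(\rho_\tau)_{0\leq\tau\leq1}$ of $U_C=\{\theta_C<\epsilon\}$ onto $C\setminus0$ which commutes with positive homotheties, preserves $|z|$, and does not increase $\theta_C$. In particular it preserves every horn.
\end{lemma}

\begin{proof}
The semialgebraic function $\theta_C$ is affine on the simplices of some triangulation of $\Sb_1$ \cite[Theorem~4.5]{Coste}. Take $\epsilon$ smaller than its positive values at the vertices. A point with $0<\theta_C<\epsilon$ lies on a unique segment joining the face of its simplex where $\theta_C=0$ to the opposite face. Retract along these segments and extend by homogeneity.
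\end{proof}

Define $\lambda_C:U_C\to L(C)$ by $\lambda_C(z)=\rho_1(z)/|z|$. Then $\lambda_C(z)-z/|z|\to0$ as $\theta_C(z)\to0$. A small transverse disc at a general point of $C_i$ meets $X/r$ in $k_i$ points. Hence, for small $r$, the map $\rho_1$ carries $[X\cap\Bb_r]$ to $\sum k_i[C_i\cap\Bb_r]$, and $\lambda_C$ carries $[X\cap\Sb_r]$ to $\sum k_i[L(C_i)]$.

\begin{lemma}\label{Lem_Disc}
There is a constant $R$ with the following property. For all $c\in C$ and $\delta>0$ there is a ball $D$ in a complex affine $(N-d)$-plane, centered at $c$ and of radius at most $R\delta$, such that $\dist(\partial D,C)>\delta$.
\end{lemma}

\begin{proof}
Suppose $R=\nu$ fails at $(c_\nu,\delta_\nu)$ for every $\nu\in\mathbb N$. The varieties $(C-c_\nu)/(\nu\delta_\nu)$ have fixed degree. By Bishop's theorem a subsequence converges to a $d$-dimensional analytic set $Z$. Choose a ball of radius at most $1$ about $0$, in an $(N-d)$-plane, whose boundary misses $Z$. For large $\nu$ this boundary is at distance more than $1/\nu$ from the rescaled variety, which is a contradiction.
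\end{proof}

We call such a $D$ a transverse disc. It meets $C$ in a finite set. So the intersection number $D\cdot C_i$ is nonnegative, and it is positive when $c\in C_i$.

\subsection{Degrees and links}

Part (i) below is a form of Prill's theorem \cite{Prill}. Part (ii) refines an argument of \cite{FFS}.

\begin{lemma}\label{Lem_Degree}
Let $C$ and $C'$ be irreducible cones of dimension $d$.
\begin{enumerate}
\item If $L(C)$ is an integral homology sphere, then $C$ is linear.
\item If $d=2$ and there is a map $\psi:L(C)\to L(C')$ of degree $\pm1$, then $\deg C'$ divides $\deg C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Gysin sequence of the circle bundle $L(C)\to\PP C$, whose Euler class is the hyperplane class $h$ up to sign.

(i) Multiplication by $h$ maps $H^{2i-2}(\PP C)$ onto $H^{2i}(\PP C)$ for $0<i<d$. Hence $h^{d-1}$ generates $H^{2d-2}(\PP C)=\Z$, and $\deg C=1$.

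(ii) Set $e=\deg C$ and $e'=\deg C'$. Since $H^1(\PP C)$ is free, the torsion of $H^2(L(C))$ is $\Z/e$. Let $o\in H^2(L(C'))$ be the pullback of the generator of $H^2(\PP C')$; it is a torsion class. The Euler class of $L(C')$ vanishes modulo $e'$, so some $\xi\in H^1(L(C');\Z/e')$ has fiber integral $1$. Then $\langle\xi\cup o,[L(C')]\rangle=\pm1$ in $\Z/e'$. Therefore $\langle\psi^*\xi\cup\psi^*o,[L(C)]\rangle=\pm1$. As $e\,\psi^*o=0$, we get $e\equiv0\pmod{e'}$.
\end{proof}

\section{H\"older homeomorphisms between germs}\label{Sec_Homeo}

In this section we show that a H\"older homeomorphism induces a homotopy equivalence between the links of the tangent cones, compatible with the tangent cycles. We first treat the case where one link is a manifold, and then the general case.

\textbf{Setup.} Let $F:X\to X'$ be a bi-$\alpha$-H\"older homeomorphism of irreducible germs of multiplicity at most $n$. Set $\gamma=1+1/n$ and assume $\alpha^2\gamma>1$. Let $\sum k_i[C_i]$ and $\sum k'_j[C'_j]$ be the tangent cycles, with supports $C$ and $C'$. By McShane's theorem, $F$ and $F^{-1}$ extend to $\alpha$-H\"older maps $f$ and $g$ of the ambient spaces. Fix exponents $\alpha\leq a\leq b\leq1/\alpha$ with
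\[
|x|^b\lesssim|F(x)|\lesssim|x|^a .
\]
One can always take $a=\alpha$ and $b=1/\alpha$. The corresponding exponents for $F^{-1}$ are $1/b$ and $1/a$.

\begin{lemma}\label{Lem_Horn}
Let $b/\alpha<s\leq\gamma$, and let $z\to0$ in an $s$-horn of $C$.
\begin{enumerate}
\item We have $|z|^b\lesssim|f(z)|\lesssim|z|^a$ and $\dist(f(z),C')\lesssim|z|^{\alpha s}$. Thus $f(z)$ lies in an $(\alpha s/b)$-horn of $C'$.
\item If $|z_1-z|\lesssim|z|^s$, then $|f(z_1)-f(z)|=o(|f(z)|)$.
\item If $|z'-f(z)|\lesssim|z|^{\alpha s}$, then $|g(z')-z|\lesssim|z|^{\alpha^2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem_Distance} there is $x\in X$ with $|x-z|\lesssim|z|^s$. Then $|f(z)-F(x)|\lesssim|z|^{\alpha s}=o(|z|^b)$ and $\dist(F(x),C')\lesssim|z|^{a\gamma}\leq|z|^{\alpha s}$. This gives (i), and (ii) follows. For (iii) use $|g(z')-x|\lesssim|z'-F(x)|^\alpha$.
\end{proof}

The lemma applies with $s=\gamma$. For small $r$ we may therefore define
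\[
\psi:L(C)\to L(C'),\quad\psi(c)=\lambda_{C'}(f(rc)),\qquad
\phi:L(C')\to L(C),\quad\phi(c')=\lambda_C(g(rc')).
\]
Their homotopy classes do not depend on $r$. Since $X\setminus0$ lies in a $\gamma$-horn, the maps $\lambda_{C'}f\rho_\tau$ form a homotopy from $\lambda_{C'}F$ to $\psi\lambda_C$ on $X\cap\Sb_r$. Hence
\begin{equation}\label{Eq_Cycle}
\psi_*\sum_ik_i[L(C_i)]=\varepsilon\sum_jk'_j[L(C'_j)],\qquad\varepsilon=\pm1.
\end{equation}
The analogous formula holds for $\phi$, with the same sign.

\begin{theorem}\label{Th_Regular}
Suppose $\alpha^2\gamma>1$ and $C'$ is smooth outside the vertex. Then $C$ and $C'$ are irreducible, $k_1=k'_1$, and $\psi$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
The nearest point projection $\pi'$ onto $C'$ is defined and continuous on a conical neighborhood of $C'\setminus0$. For small $r$ the direction of $\pi'f(rc)$ is uniformly close to $\psi(c)$. So $\phi\psi$ is homotopic to $c\mapsto\lambda_Cg\pi'f(rc)$. By Lemma~\ref{Lem_Horn}\,(i) and (iii),
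\[
|g\pi'f(rc)-rc|\lesssim r^{\alpha^2\gamma}=o(r).
\]
Thus $\phi\psi\simeq\mathrm{id}$.

The link of $X'$ is connected, and its image under $\lambda_{C'}$ meets every $L(C'_j)$. So $L(C')$ is a connected closed oriented manifold, and $C'$ is irreducible. The group $H_{2d-1}(L(C))$ is free on the classes $[L(C_i)]$, and it is a retract of $H_{2d-1}(L(C'))=\Z$. Hence $C$ is irreducible, and $\psi$ and $\phi$ have degree $\pm1$. Now \eqref{Eq_Cycle} gives $k_1=k'_1$.

The self-map $\psi\phi$ of the manifold $L(C')$ has degree one. It is therefore surjective on the fundamental group and on homology with local coefficients \cite[Lemma~2.2]{Wall}. So $\psi$ is surjective on these groups, and it is injective because $\phi\psi\simeq\mathrm{id}$. Whitehead's theorem completes the proof.
\end{proof}

On a singular cone the retraction can move a point much farther than its distance to the cone. We then need the whole horn to be mapped into $U_C$, which requires a stronger hypothesis.

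\begin{theorem}\label{Th_General}
Suppose $\alpha^2\gamma>b/a$. Then $\psi$ is a homotopy equivalence. The cones $C$ and $C'$ have the same number of components. After renumbering, $k_i=k'_i$, and there are maps $L(C_i)\to L(C'_i)$ and $L(C'_i)\to L(C_i)$ of degree $\pm1$.
\end{theorem}

\begin{proof}
Set $s=\alpha a\gamma$ and $s'=\alpha\gamma/b$. By hypothesis Lemma~\ref{Lem_Horn} applies to $f$ with $s$ and to $g$ with $s'$. Applied with $\gamma$, it shows that $f(C\setminus0)$ lies in an $s'$-horn $\Hc'$ of $C'$ and that $g(C'\setminus0)$ lies in an $s$-horn $\Hc$ of $C$.

\medskip\noindent\emph{Step 1: the homotopy equivalence.} The deformation retraction onto $C'\setminus0$ preserves $\Hc'$, and $g(\Hc')\subset U_C$. Therefore $\phi\psi$ is homotopic to $c\mapsto\lambda_Cgf(rc)$. This map is close to the identity by Lemma~\ref{Lem_Horn}\,(iii). By symmetry $\psi\phi\simeq\mathrm{id}$. Write $\psi_*[L(C_i)]=\sum_jA_{ij}[L(C'_j)]$. The integer matrix $A$ is invertible, and $A^{-1}$ is the matrix of $\phi_*$.

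\medskip\noindent\emph{Step 2: intersection numbers.} For small $c\in C\setminus0$, Lemma~\ref{Lem_Disc} gives a transverse disc $D_c$ of radius $O(|c|^s)$ whose boundary misses $\Hc$. The homotopy $\rho_\tau g$ stays in $\Hc$ and preserves norms. Hence $D_c\cdot g_*[C'_j]=\sum_i(A^{-1})_{ji}\,D_c\cdot C_i$, that is,
\begin{equation}\label{Eq_Intersection}
D_c\cdot C_i=\sum_jA_{ij}\;D_c\cdot g_*[C'_j].
\end{equation}
Suppose $g(c')\in D_c$ with $c'\in C'_j$. Lemma~\ref{Lem_Horn} gives $|f(c)-fg(c')|=o(|f(c)|)$ and $|fg(c')-c'|=o(|c'|)$. So, as $c\to0$,
\begin{equation}\label{Eq_Near}
D_c\cap g(C'_j)\neq\emptyset\quad\Longrightarrow\quad\theta_{C'_j}(f(c))=o(1).
\end{equation}

\medskip\noindent\emph{Step 3: positivity.} Fix $j$, and choose $i_0$ with $A_{i_0j}\neq0$. Then $\psi(L(C_{i_0}))$ contains $L(C'_j)$ for every small $r$. So there are points $c\to0$ in $C_{i_0}$ for which $f(c)/|f(c)|$ tends to a point of $C'_j$ lying on no other component. For these $c$, by \eqref{Eq_Near}, only one term of \eqref{Eq_Intersection} survives:
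\[
D_c\cdot C_i=A_{ij}\;D_c\cdot g_*[C'_j]\qquad\text{for all }i.
\]
The left side is nonnegative, and it is positive for $i=i_0$. Thus the nonzero entries of column $j$ have a common sign, which is $\varepsilon$ by \eqref{Eq_Cycle}. So $\varepsilon A\geq0$, and by symmetry $\varepsilon A^{-1}\geq0$. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. Renumber so that $A=\varepsilon I$. Then \eqref{Eq_Cycle} gives $k_i=k'_i$.

\medskip\noindent\emph{Step 4: the components.} By \eqref{Eq_Intersection}, $D_c$ meets $g(C'_i)$ for every small $c\in C_i\setminus0$. By \eqref{Eq_Near}, $c\mapsto\lambda_{C'_i}(f(rc))$ is then a map $L(C_i)\to L(C'_i)$. It is uniformly close to $\psi$, so it has degree $\varepsilon$. The reverse map is obtained in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The multiplicity is additive over components, so we may assume that $X$ and $X'$ are irreducible. In (i), Theorem~\ref{Th_Regular} and Lemma~\ref{Lem_Degree}\,(i) show that $C$ is linear. Hence $m(X)=k_1=k'_1=m(X')$. Recall that a germ of multiplicity one is smooth.

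In (ii), apply Theorem~\ref{Th_General} with $(a,b)=(\alpha,1/\alpha)$, or Theorem~\ref{Th_Regular}, or Theorem~\ref{Th_General} with $a=b$, according to the case. Lemma~\ref{Lem_Degree}\,(ii), used in both directions, gives $\deg C_i=\deg C'_i$. Therefore $\sum k_i\deg C_i=\sum k'_i\deg C'_i$.
\end{proof}

\section{A topological criterion for affine cones}\label{Sec_Affine}

In this section we prove the global statement behind Theorem~B. For hypersurfaces it is related to the fact that a projective hypersurface with isolated singularities and contractible generic affine part is a cone \cite{DP,Huh}. The proof constructs a cycle that meets its antipodal image in an odd way. The use of an involution to force parity is classical; see \cite{CF}.

Identify $\C^N$ with the interior of the closed hemisphere
\[
\mathbb B=\{(z_0,z)\in\C\times\C^N\mid|z_0|^2+|z|^2=1,\ z_0\in\R_{\geq0}\}
\]
by $z\mapsto(1,z)/|(1,z)|$. Let $Z\subset\C^N$ be an affine variety of pure dimension $d$. Its \emph{cycle at infinity} is $\lim_{r\to0}rZ$, the cone over the intersection cycle of the projective closure $\overline Z$ with $\{z_0=0\}$. If $C$ is the support of this cycle, the closure of $Z$ in $\mathbb B$ is $\widehat Z=Z\cup L(C)$.

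\begin{theorem}\label{Th_Cone}
Let $Z$ be an irreducible affine variety whose cycle at infinity is $[C]$, where the cone $C$ is irreducible and smooth outside the vertex. If the inclusion $L(C)\to\widehat Z$ is null-homotopic, then $Z$ is a translate of $C$.
\end{theorem}

\begin{proof}
The section $H=\overline Z\cap\{z_0=0\}$ is generically reduced and its reduction is smooth. By Hironaka's lemma \cite[III.9.12]{Hartshorne}, $H$ is reduced. So $\overline Z$ is smooth along $H$ and transverse to the hyperplane at infinity. In particular its singular points are finite in number and lie in $Z$. We assume that $Z$ is not a cone with vertex at any of its points, and derive a contradiction. Homology has coefficients in $\F_2$.

Set $L=L(C)$ and $\iota=-\mathrm{id}$. Consider the double
\[
\Dc=\widehat Z\cup\iota\widehat Z=\{(z_0,z)\mid|z_0|^2+|z|^2=1,\ z_0\in\R,\ [z_0:z]\in\overline Z\}.
\]
Outside a finite set it is a manifold of real dimension $2d$, and $\iota$ acts freely on it.

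\medskip\noindent\emph{Step 1: a general tangent hyperplane.} Let $\{\ell=0\}$ be a general point of the dual variety of $\overline Z$. We use the biduality theorem \cite[Chapter~1]{GKZ}. Since $\overline Z$ is not a cone over any of its singular points, the hyperplane contains none of them. It is tangent to $\overline Z$ along a linear space $\Pi\not\subset H$, of dimension $j<d$. By generic smoothness of the conormal map, the singular scheme of the hyperplane section is reduced. Hence the Hessian of $\ell$ is nondegenerate in the $e=d-j\geq1$ directions normal to $\Pi$, at every point of $\Pi$. The preimage of $\Pi$ in $\Dc$ is a sphere $\Sigma\cong S^{2j}$, on which $\iota$ is the antipodal map.

Consider the pencil $t=\ell/z_0$, with base locus $\mathrm{Bs}$. Let $\Omega\subset\PP^1$ be the set of parameters of the smooth members. It contains $\infty$, so its complement is finite. Multiplying $\ell$ by a constant, we may assume that $\R\setminus0\subset\Omega$. The total space of the pencil is smooth and proper over $\Omega$, and it contains the product $\mathrm{Bs}\times\Omega$. By Thom's first isotopy lemma, $t:\overline Z\setminus\mathrm{Bs}\to\PP^1$ is a fiber bundle over $\Omega$. Its fiber $H\setminus\mathrm{Bs}$ is a smooth affine variety of dimension $d-1$.

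\medskip\noindent\emph{Step 2: a thimble.} Choose a linear complement $\Lambda\subset\{z_0=0\}$ to the cone over $\Pi$ in $\C^{N+1}$. For $\zeta\in\Sigma$, intersect the cone over $\overline Z$ with $\zeta+\Lambda$. This slice is smooth of dimension $e$ near $\zeta$, and on it $\ell$ has a Morse point at $\zeta$ with value $0$. Radial projection identifies the union of the slices with a tubular neighborhood of $\Sigma$ in $\Dc$. It multiplies $\ell$ by a positive function.

Let $T_0\subset\Dc$ be the union of the Lefschetz thimbles of the slices over a short segment $[0,\epsilon]$. It is an $e$-disc bundle over $\Sigma$, of codimension $e$ in $\Dc$, and $\ell>0$ on $T_0\setminus\Sigma$. The Hessian is positive on the tangent space of a thimble of $T_0$, and negative on that of a thimble of $\iota T_0$. So $T_0$ and $\iota T_0$ meet transversally along $\Sigma$.

\medskip\noindent\emph{Step 3: closing up the thimble.} We find a set $E$ in the smooth part of $\Dc\setminus\Sigma$ such that $E\cap\iota E=\emptyset$, $T_0\setminus\Sigma\subset E$, and $\partial T_0$ bounds in $E$.

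If $j\geq1$, take $E=\Dc\cap\{\ell>0\}$. It projects homeomorphically onto $t^{-1}(\R\PP^1\setminus0)$, so it has the homotopy type of $H\setminus\mathrm{Bs}$. The cycle $\partial T_0$ has dimension $d+j-1>d-1$. It bounds by the Andreotti--Frankel theorem.

If $j=0$, choose a closed disc $\Delta\subset\Omega\cup\{0\}$ which agrees with the closed upper half-plane near $0$ and near $\infty$. Its boundary consists of arcs $\Gamma_+$ and $\Gamma_-$ from $0$ to $\infty$, where $\Gamma_\pm$ starts and ends along $\pm\R_{>0}$. Lift $t^{-1}(\partial\Delta\setminus0)$ to $\Dc$ by requiring $z_0>0$ over $\Gamma_+$, $z_0<0$ over $\Gamma_-$, and $\ell>0$ over $\infty$. This lift is continuous; let $E$ be its image. For small $\epsilon$, the cycle $\partial T_0$ consists of the vanishing spheres of one Morse point over a small positive and a small negative value of $t$. These spheres are homologous in $t^{-1}(\Delta\setminus0)$, which deformation retracts onto $t^{-1}(\partial\Delta\setminus0)$. So $\partial T_0$ bounds in $E$.

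In both cases, adding a chain in $E$ to $T_0$ gives a cycle $T$ in the smooth part of $\Dc$. It agrees with $T_0$ near $\Sigma$, and $T\cap\iota T=\Sigma$. Let $\kappa\in H^e(\Dc,\Dc\setminus T)$ be its dual class.

\medskip\noindent\emph{Step 4: parity.} Let $M$ be a space with a free involution $\iota$, let $M'\subset M$ be open, and let $\xi\in H^e(M,M')$. Pull back Steenrod's equivariant external square of $\xi$ \cite[Chapter~VII]{SE} by the equivariant map $x\mapsto(x,\iota x)$. This gives a class
\[
\mathcal P(\xi)\in H^{2e}\bigl(M/\iota,(M'\cup\iota M')/\iota\bigr),
\]
which is natural in $(M,M',\xi)$ and lifts to $\xi\cup\iota^*\xi$ on $M$.

By transversality, $\kappa\cup\iota^*\kappa$ is the Thom class of $\Sigma$. The group containing $\mathcal P(\kappa)$ is $\F_2$, so $\mathcal P(\kappa)$ is the Thom class of $\Sigma/\iota=\R\PP^{2j}$. Let $\omega\in H^1(\Dc/\iota)$ be the class of the double cover. Then
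\begin{equation}\label{Eq_Odd}
\langle\mathcal P(\kappa)\cup\omega^{2j},[\Dc/\iota]\rangle=\langle\omega^{2j},[\R\PP^{2j}]\rangle=1 .
\end{equation}

Now let $M$ be the suspension of $L$, with the free involution $(x,s)\mapsto(-x,-s)$. The null-homotopy and its image under $\iota$ define an equivariant map $G:M\to\Dc$ which is the identity on $L$. Since $Z$ is irreducible, $H_{2d}(\widehat Z,L)=\F_2$, and its generator has boundary $[L]$. So $G$ sends the class of the upper cone to this generator. It follows that $G_*[M/\iota]=[\Dc/\iota]$.

The complement $M'$ of the north pole is contractible and $e\geq1$. Hence $G^*\kappa\in H^e(M)$ comes from $H^e(M,M')$. As $M'\cup\iota M'=M$, naturality gives $G^*\mathcal P(\kappa)=0$ in $H^{2e}(M/\iota)$. This contradicts \eqref{Eq_Odd}.
\end{proof}

\begin{rmq}\label{Rmq_Perazzo}
The smoothness of $C\setminus0$ is needed. The Perazzo cubic $x_0x_3^2+x_1x_3x_4+x_2x_4^2=0$ in $\PP^4$ has vanishing Hessian and is not a cone. By \cite{DP}, the complement $Z$ of a general hyperplane section is contractible. By transversality, so is $\widehat Z$.
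\end{rmq}

\section{H\"older equisingularity and equisaturation}\label{Sec_Families}

In this section we prove Theorem~B. Throughout, $n=n(X_0)$ and $\gamma=1+1/n$.

\subsection{Equimultiplicity}

A topological trivialization over $Y$ maps each irreducible component $X^i$ of $X$ onto $W\times Y$, for some component $W$ of $X_0$. The fiber $X^i_0$ is homeomorphic to $W$, so it is an irreducible component of $X_0$. By semicontinuity, $X^i_y$ has multiplicity at most $n$ at all points near $0$. Hence $n(X_y,0)\leq n$, and Theorem~B\,(ii) follows from Theorem~A\,(ii).

\begin{rmq}\label{Rmq_Section}
For a centered family and $\alpha^2\gamma>1$, every bi-$\alpha$-H\"older trivialization over $Y$ preserves $0\times Y$. Indeed, by Theorem~A\,(i) it cannot send the singular point of $X_y$ to a smooth point of $X_0$.
\end{rmq}

\begin{proof}[Proof of Theorem~B\,(i)]
By the discussion above we may assume that $X$ is irreducible and that the trivialization identifies it with $W\times Y$. Here $W$ and $X_0$ are irreducible, tangentially smooth, and of multiplicity at most $n$. We obtain homeomorphisms $F_y:W\to X_y$ which fix $0$ and are uniformly bi-$\alpha$-H\"older. Extend them to a map $f_y(z)$ that is $\alpha$-H\"older in $(z,y)$.

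By Theorem~\ref{Th_Regular}, the tangent cycles of $W$ and $X_0$ are $k[C_W]$ and $k[C]$ with the same $k$, and $F_0$ induces a homotopy equivalence $\psi:L(C_W)\to L(C)$. If $C$ is linear, then so is $C_W$, and Theorem~A\,(i) gives the result. We therefore assume that $C$ is not linear.

\medskip\noindent\emph{Step 1: the critical scale.} Set $m=m(X_0)$. The canonical equations $P_y$ of the fibers, for a fixed projection, depend holomorphically on $y$. Let $P^\circ$ be the initial form of $P_0$. Write $P_y(v+u)=\sum_iP_{y,v,i}(u)$ with $P_{y,v,i}$ homogeneous of degree $i$, and set
\[
\sigma(y,v)=\max_{0\leq i<m}|P_{y,v,i}|^{1/(m-i)} .
\]
This function is continuous and $\sigma(0,0)=0$. It has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma(y,0)=0$, then $m(X_y,0)=m$. Indeed, $P_y$ then has order $m$ at $0$, so all $m$ sheets of $X_y$ are $O(|x|)$.
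\item We have $\sigma(0,v)>0$ for small $v\neq0$. Indeed, $P_{0,v,m-1}=\partial_vP^\circ+O(|v|^2)$. If $\partial_vP^\circ$ vanished, $C$ would be invariant under translation by $v$, hence singular at $v$.
\item Suppose $v+u\in X_y$, $u\neq0$, $|u|\geq R\,\sigma(y,v)$ and $|u|,|v|,|y|\leq1/R$, with $R$ large. Then $\theta_C(u)\lesssim R^{-1/m}$, because $0=P_y(v+u)=P^\circ(u)+O(|u|^m/R)$.
\end{enumerate}

Suppose the multiplicity is not constant. By (a) there are $y_\nu\to0$ with $\sigma(y_\nu,0)>0$. Write $X_\nu$, $F_\nu$, $f_\nu$ for the objects at $y_\nu$. Let $v_\nu$ minimize $\sigma(y_\nu,\cdot)$ on the intersection of $X_\nu$ with a fixed small closed ball, and let $\sigma_\nu$ be the minimum. Then $\sigma_\nu\to0$, and $v_\nu\to0$ by (b). Set
\[
x_\nu=F_\nu^{-1}(v_\nu),\qquad\delta_\nu=|x_\nu|^{\alpha\gamma},\qquad u_\nu(z)=f_\nu(z)-v_\nu .
\]
If $\delta_\nu=0$, then $v_\nu=0$ and $\sigma_\nu>0$. So $\sigma_\nu+\delta_\nu>0$ for all $\nu$.

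\medskip\noindent\emph{Step 2: estimates.} Fix a $\gamma$-horn of $C_W$ containing $W\setminus0$, and let $\Hc$ be the intersection of its closure with $\Bb_r$. For $z\in\Hc$ choose $x\in W$ with $|x-z|\lesssim|z|^\gamma$, and write $u=u_\nu(z)$. Then $|f_\nu(z)-F_\nu(x)|\lesssim|z|^{\alpha\gamma}$. The H\"older estimate for $F_\nu^{-1}$ gives $|z-x_\nu|\lesssim|u|^\alpha+|z|^{\alpha^2\gamma}$. Since $\alpha^2\gamma>1$, for small $r$ we get $|z|\lesssim|x_\nu|+|u|^\alpha$. Therefore
\begin{equation}\label{Eq_Estimates}
|z-x_\nu|\lesssim|u|^\alpha+\delta_\nu^\alpha,\qquad
\dist(f_\nu(z),X_\nu)\lesssim\delta_\nu+|u|^{\alpha^2\gamma},
\end{equation}
with constants independent of $\nu$ and $r$. Combine the second estimate with (c). For every $\eta>0$ there is $R$ such that, for $r$ small and then $\nu$ large,
\begin{equation}\label{Eq_Conical}
z\in\Hc,\quad|u_\nu(z)|\geq R(\sigma_\nu+\delta_\nu)\quad\Longrightarrow\quad\theta_C(u_\nu(z))\leq\eta .
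\end{equation}
On $\Hc\cap\Sb_r$ the maps $u_\nu$ converge uniformly to $f_0$, which does not vanish there. So $\lambda_Cu_\nu$ represents $\psi$ on $C_W\cap\Sb_r$. After passing to a subsequence, either $\sigma_\nu=O(\delta_\nu)$ or $\delta_\nu=o(\sigma_\nu)$. We rule out both cases.

\medskip\noindent\emph{Step 3: the case $\sigma_\nu=O(\delta_\nu)$.} Here $x_\nu\neq0$. By \eqref{Eq_Estimates}, the points of $C_W\cap\Bb_r$ to which \eqref{Eq_Conical} does not apply are within $O(|x_\nu|^{\alpha^2\gamma})=o(|x_\nu|)$ of $x_\nu$. For large $\nu$ they are nonzero, and their directions lie in a small open cell $O$ of the manifold $L(C_W)$. So $\lambda_Cu_\nu$ is defined on the whole truncated cone over $L(C_W)\setminus O$, including its vertex. Hence $\psi$ is null-homotopic on $L(C_W)\setminus O$. Removing $O$ does not change the homology below the top degree. As $\psi$ is a homotopy equivalence, $L(C)$ is a homology sphere. Then $C$ is linear by Lemma~\ref{Lem_Degree}\,(i), a contradiction.

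\medskip\noindent\emph{Step 4: the case $\delta_\nu=o(\sigma_\nu)$.} The rescaled fiber $X_\nu^*=(X_\nu-v_\nu)/\sigma_\nu$ has canonical equation $Q_\nu(u)=\sigma_\nu^{-m}P_{y_\nu}(v_\nu+\sigma_\nu u)$. By the definition of $\sigma$, a subsequence of $Q_\nu$ converges locally uniformly to a polynomial $Q$ of degree $m$ with top part $P^\circ$. So $X_\nu^*$ converges to an algebraic cycle $\sum n_l[Z_l]$ with canonical equation $Q$, whose cycle at infinity is $k[C]$. Let $Z$ be its support. If $e_l[C]$ is the cycle at infinity of $Z_l$, then $\sum n_le_l=k$.

For each $l$ choose a small disc $D_l$, transverse to $Z_l$ at a general point and meeting $Z$ only there. Let $\mathcal N$ be a neighborhood of $\widehat Z$ in $\mathbb B$ which retracts onto $\widehat Z$ and misses every $\partial D_l$. Set $G_\nu=u_\nu/\sigma_\nu$. For $r$ small and $\nu$ large, $G_\nu(\Hc)\subset\mathcal N$. Indeed, where $|G_\nu|$ exceeds a large constant this follows from \eqref{Eq_Conical}. Elsewhere $\dist(G_\nu,X_\nu^*)\to0$ uniformly by \eqref{Eq_Estimates}. Moreover $G_\nu\to\infty$ on $\Hc\cap\Sb_r$.

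By Lemma~\ref{Lem_Retraction}, $[W\cap\Bb_r]=k[C_W\cap\Bb_r]$ in $H_{2d}(\Hc,\Hc\cap\Sb_r)$. The map $G_\nu$ sends $W\cap\Bb_r$ homeomorphically onto a part of $X_\nu^*$ containing $X_\nu^*\cap D_l$. Since $W$ is irreducible,
\[
k\;D_l\cdot G_{\nu*}[C_W\cap\Bb_r]=\pm D_l\cdot X_\nu^*=\pm n_l .
\]
So $k$ divides every $n_l$. Together with $\sum n_le_l=k$, this shows that $Z$ is irreducible, that the limit cycle is $k[Z]$, and that the cycle at infinity of $Z$ is $[C]$.

On $C_W\cap\Sb_r$ the map $G_\nu$ is uniformly close in $\mathbb B$ to $\psi$, and it extends over the cone $C_W\cap\Bb_r$ with values in $\mathcal N$. Hence $\psi$ is null-homotopic in $\widehat Z$. As $\psi$ is a homotopy equivalence onto $L(C)$, Theorem~\ref{Th_Cone} applies. It gives $Z=C+v$ for some $v$, so $Q(u)=P^\circ(u-v)$.

Choose $v'_\nu\in X_\nu$ with $(v'_\nu-v_\nu)/\sigma_\nu\to v$. At these points the Taylor coefficients of $Q_\nu$ of degree less than $m$ tend to zero. This says that $\sigma(y_\nu,v'_\nu)=o(\sigma_\nu)$, which contradicts the choice of $v_\nu$.
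\end{proof}

\subsection{Equisaturation}\label{Sub_Sat}

The relative $\alpha$-H\"older saturation of \cite[Section~5]{BR} makes sense in any dimension. It is the finite space over $X$ defined by the locally bounded meromorphic functions that are $\alpha$-H\"older on the fibers with a uniform constant. The family is $\alpha$-H\"older equisaturated if this space is a product $V\times Y$ over $Y$. In that case there is a finite holomorphic bijection $V\times Y\to X$, $(u,y)\mapsto(q_y(u),y)$, with $q_0(0)=0$ and
\[
|u-u'|\lesssim|q_y(u)-q_y(u')|^\alpha .
\]
This is all that we use. The first part of the proof reduces to the estimate for branches behind \cite[Section~3]{BR}.

\begin{proof}[Proof of Theorem~B\,(iii)]
We first show that $|u|\lesssim|q_0(u)|$. Let $h$ be a coordinate of $q_0^{-1}$. It is $\alpha$-H\"older on $X_0$, holomorphic on the regular part, and zero at $0$. Consider a branch of $X_0$ over a general line $\C x_0$ of the $x$-space. It has a parametrization $\pi$ with $x=t^\nu x_0$ and $\nu\leq n$. For $\xi=e^{2\pi i/\nu}$ we have $|\pi(\xi t)-\pi(t)|\lesssim|t|^{\nu+1}$. If $h\circ\pi$ had order $j<\nu$, then $|h\pi(\xi t)-h\pi(t)|\asymp|t|^j$. This would give $j\geq\alpha(\nu+1)>\nu-1$, which is impossible. So $h=O(|x|)$ over general lines. The $i$-th coefficient of the characteristic polynomial of $h$ over the $x$-space thus has order at least $i$. Hence $h=O(|x|)$ on $X_0$, as claimed.

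Since $q_y(u)-q_y(0)-q_0(u)=O(|y||u|)$, we obtain $|q_y(u)-q_y(0)|\asymp|u|$ for small $y$. The point $q_y(0)$ is singular in $X_y$. Otherwise $q_y^{-1}$ would be holomorphic there, $V$ would be smooth, $q_0$ would be an embedding, and $X_0$ would be smooth. As the family is centered, $q_y(0)=0$.

The vectors $(\partial_{y_i}q_y(u),\partial_{y_i})$ are tangent to $X$, and $|\partial_{y_i}q_y(u)|\lesssim|u|\lesssim|q_y(u)|$. This is Verdier's condition (w) along $0\times Y$, which implies Whitney's condition (b).
\end{proof}

\section{Optimality}\label{Sec_Examples}

In this section we prove Theorem~C by two explicit constructions.

\subsection{Smoothing a branch}

Radial maps from a disc to a branch appear in \cite[Proposition~3.2]{SaLog} and \cite[Section~4]{BR}, where all the distortion falls on one of the two directions. We divide it equally between the map and its inverse by changing the radius.

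\begin{prop}\label{Prop_Branch}
Let $B$ be a singular branch of multiplicity $n$ with last characteristic exponent $\beta_g$. Let $\pi$ be a parametrization of $B$ for which $t^n$ is a transverse parameter. Then the family $B_y=\{(\pi(t),yt)\}$, $y\in(\C,0)$, is $\alpha$-H\"older equisingular for $\alpha=\sqrt{n/\beta_g}$.
\end{prop}

\begin{proof}
Set $a=1/\alpha$. For an $n$-th root of unity $\xi\neq1$ we have $|\pi(\xi t)-\pi(t)|\asymp|t|^{nc(\xi)}$ with $1<c(\xi)\leq a^2$ \cite[Subsection~4.3]{BR}. Set $c(1)=\infty$, so that small numbers raised to the power $c(1)$ are zero. For $|t'|\leq|t|$,
\[
|\pi(t)-\pi(t')|\asymp\min_\xi\bigl(|t|^{n-1}|t'-\xi t|+|t|^{nc(\xi)}\bigr).
\]
The upper bound is the triangle inequality. For the lower bound take $\xi t$ nearest to $t'$. Then $|t|^{n-1}|t'-\xi t|\asymp|t'^n-t^n|\lesssim|\pi(t)-\pi(t')|$, and the second term is bounded by the triangle inequality.

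Use the coordinate $\zeta=(|t|^{n-1}+|y|)\,t$ and set $h_y(\zeta)=(\pi(t),yt)$. Then $|\zeta'-\xi\zeta|\asymp(|t|^{n-1}+|y|)\,|t'-\xi t|$. For $|\zeta'|\leq|\zeta|=r$ put
\[
\Delta(\zeta,\zeta')=\min_\xi\bigl(|\zeta'-\xi\zeta|+r^{c(\xi)}\bigr).
\]
We have, uniformly in $y$,
\[
|h_0(\zeta)-h_0(\zeta')|\asymp\Delta(\zeta,\zeta'),\qquad
\Delta(\zeta,\zeta')\lesssim|h_y(\zeta)-h_y(\zeta')|\lesssim|\zeta-\zeta'| .
\]
For the lower bound, use the last coordinate if $|y|\geq|t|^{n-1}$, and $\pi$ otherwise. At fixed $\zeta$, the derivative of $|t|$ with respect to $|y|$ is $-|t|/(n|t|^{n-1}+|y|)$. So $h_y(\zeta)$ is uniformly Lipschitz in $y$.

Let $S(\zeta)=|\zeta|^{a-1}\zeta$ and $F_y=h_ySh_0^{-1}:B_0\to B_y$. Then $|S\zeta'-\xi S\zeta|\asymp r^{a-1}|\zeta'-\xi\zeta|$. Let $x=h_0(\zeta)$ and $x'=h_0(\zeta')$. Since $\Delta(\zeta,\zeta')\geq\min(|\zeta-\zeta'|,r^{a^2})$,
\[
|F_y(x)-F_y(x')|\lesssim\min(|\zeta-\zeta'|,r^a)\lesssim|x-x'|^\alpha .
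\]
In the other direction,
\[
|F_y(x)-F_y(x')|\gtrsim\Delta(S\zeta,S\zeta')\gtrsim\Delta(\zeta,\zeta')^a\asymp|x-x'|^{1/\alpha}.
\]
As $F_y$ is Lipschitz in $y$, the map $(x,y)\mapsto(F_y(x),y)$ is bi-$\alpha$-H\"older.
\end{proof}

\begin{proof}[Proof of Theorem~C\,(i) and (ii)]
The curve $B_y$ is smooth for $y\neq0$, so Proposition~\ref{Prop_Branch} gives the ``if'' part of (i). The converse is proved in \cite[Subsection~4.4]{BR}.

For (ii) take $\pi(t)=(t^n,t^{n+1},\dots,t^{2n-1})$, so that $\beta_g=n+1$. Then $B\times\C^{d-1}$ and the family $B_y\times\C^{d-1}$ show that Theorems~A\,(i) and~B\,(i) fail at $\alpha^2=n/(n+1)$.

It remains to obtain reduced fibers for $d=1$. Place $B_y$ in the hyperplane $z_{n+2}=0$ of $\C^{n+2}$. Let $\Lambda$ be a union of $n$ lines through $0$ in the $(z_{n+1},z_{n+2})$-plane, none of them in that hyperplane. Set $X_y=B_y\cup\Lambda$. For $x\in B_y$ and $x'\in\Lambda$ we have $|x-x'|\asymp|x|+|x'|$. So the trivialization, extended by the identity on $\Lambda$, is still bi-$\alpha$-H\"older. Here $n(X_0)=n$, and the multiplicity drops from $2n$ to $n+1$.

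By \cite[Lemma~1.2.2]{BG}, $\delta(X_y)=\delta(B_y)+\delta(\Lambda)+(B_y\cdot\Lambda)$, where the last term is the length of the intersection. The pair $(\delta(B_y),(B_y\cdot\Lambda))$ equals $(n-1,1)$ for $y=0$ and $(0,n)$ otherwise. Thus the finite $\Ocal_Y$-module $\Ocal_{\overline X}/\Ocal_X$, where $\overline X$ is the normalization, has constant fiber dimension and is free. Consequently the scheme-theoretic fibers of $X$ embed in their normalizations and are reduced. The family is flat and centered.
\end{proof}

\subsection{H\"older equisingularity without the Whitney conditions}

We use examples of Brian\c con--Speder type \cite{BS} whose weights are nearly equal.

\begin{proof}[Proof of Theorem~C\,(iii)]
Let $c\geq2$ be an integer with $c/(c+1)\geq\alpha$. Set
\[
\omega_1=c(c+1),\quad\omega_2=c(c+2),\quad\omega_3=(c+1)^2,\quad m=\omega_1+\omega_2,
\]
\[
g_y=x_3^m+y\,x_2^{\omega_3}x_3^{\omega_1}+x_1x_2^{m+1}+x_1^{(c+1)(2c+3)} .
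\]
This polynomial is weighted homogeneous of degree $m\omega_3$ for the weights $\omega_1<\omega_2<\omega_3=\omega_2+1$. It has an isolated critical point for $y=0$, hence for small $y$. The hypersurfaces
\[
X_y=\{g_y+x_4^2+x_5^3+\dots+x_{d+1}^3=0\}
\]
form a centered family of multiplicity two with tangent cone $x_4=0$.

Let $\varrho$ be a weighted homogeneous norm of degree one on $\C^3$, smooth outside $0$. Consider the standard vector field
\[
V=-\partial_yg\;\frac{\sum_i\varrho^{2\omega_i}\,\overline{\partial_ig}\;\partial_i}{\sum_i\varrho^{2\omega_i}|\partial_ig|^2}.
\]
It is smooth for $x\neq0$ and invariant under the weighted action of $\R_{>0}$. Integrating $\dot x=yV(x,\tau y)$ over $0\leq\tau\leq1$ gives equivariant homeomorphisms $h_y$ of $\C^3$ with $g_y\circ h_y=g_0$. They are smooth in $(x,y)$ for $x\neq0$. By homogeneity, near $0$,
\[
|h_y|,\ |\partial_yh_y|\lesssim\varrho^{\omega_1},\qquad|\partial_xh_y|\lesssim\varrho^{\omega_1-\omega_3},
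\]
where the derivatives are real ones. Let $\varrho(x')\leq\varrho(x)=\varrho$. If $|x-x'|\leq\epsilon\varrho^{\omega_3}$ for a fixed small $\epsilon$, integrate the derivative along the segment. Otherwise use the bound on $|h_y|$. In both cases $|h_y(x)-h_y(x')|\lesssim|x-x'|^{\omega_1/\omega_3}$. The same holds for $h_y^{-1}$. Since $\omega_1/\omega_3=c/(c+1)$, extending $h_y$ by the identity in the other variables shows that the family is $\alpha$-H\"older equisingular.

Finally, consider the arc in $X$ given by
\[
x_1=x_4=\dots=x_{d+1}=0,\qquad x_2=y^{c+2},\qquad x_3^{\omega_2}=-y\,x_2^{\omega_3}.
\]
On it $|x|\asymp|x_2|$ and $|x_3|=|y|^{c+2+\lambda}$, where $\lambda=(c+3)/\omega_2<1$. Also $|\partial_yg|=|x_3|^m/|y|$. A direct computation gives
\[
\frac{|x||\partial_1g|}{|\partial_yg|}\asymp|y|^{1/(c+2)},\qquad
\frac{|x||\partial_2g|}{|\partial_yg|}\asymp|y|,\qquad
\frac{|x||\partial_3g|}{|\partial_yg|}\asymp|y|^{1-\lambda}.
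\]
The derivatives of the equation in $x_4,\dots,x_{d+1}$ vanish on the arc. All three ratios tend to zero, so condition (w) fails at the origin. For complex analytic sets, (w) is equivalent to the Whitney conditions \cite[Chapter~V, Th\'eor\`eme~1.2]{Teissier}. Hence the family is not Whitney equisingular.
\end{proof}

\end{document}
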